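\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\rn}{\mathbb{R}^{N}}
\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{{\rm d}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp correction terms in multipolar inequalities]{Sharp correction terms in multipolar Poincar\'e-Hardy inequalities on Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperbolic space, multipolar Hardy inequality, Poincar\'e inequality, best constants}

\begin{abstract}
We lower the $L^2$ correction in the multipolar Poincar\'e-Hardy inequality of Berchio, Ganguly and Grillo, for all values of the parameters. We also find the exact leading order of the best correction as the number of poles, their separation, or both tend to infinity. In the hyperbolic space it is sublinear in the number of poles. Over all Cartan-Hadamard manifolds with a given negative curvature bound it is linear, and our explicit inequality has the optimal slope.
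\end{abstract}

\maketitle

\section{Introduction}

We study the lower order term needed in a multipolar Hardy inequality on a negatively curved manifold when every pole carries the critical mass. With one pole no such term is needed. Indeed, Carron \cite{Carron} showed that on a Cartan-Hadamard manifold $\cM$ of dimension $N\geq3$, with distance $\dd$,
\begin{equation}\label{hardy}
\int_{\cM}|\nabla u|^2\geq\frac{(N-2)^2}{4}\int_{\cM}\frac{u^2}{\dd(x,x_0)^2}\qquad\forall u\in C_c^\infty(\cM).
\end{equation}
Integrals over manifolds are always taken with respect to the Riemannian volume.

For $M\geq2$ poles $y_1,\dots,y_M\in\rn$ at mutual distances at least $2d$, Bosi, Dolbeault and Esteban \cite{BDE} obtained
\begin{equation}\label{bde}
\int_{\rn}|\nabla u|^2+\frac{4\pi^2+(M+1)(N-2)^2}{4d^2}\int_{\rn}u^2\geq\frac{(N-2)^2}{4}\sum_{k=1}^M\int_{\rn}\frac{u^2}{|x-y_k|^2}.
\end{equation}
Some $L^2$ term is necessary here, see \cite{FMT}. It can be avoided by changing the potential, as in \cite{CZ,DFP} and more recently in \cite{HY,JTYS,JST}. Weighted versions of \eqref{bde} are treated in \cite{Canale}. On manifolds, inequalities of the type found in \cite{CZ} are due to Faraci, Farkas and Krist\'aly \cite{FFK}, and their $L^p$ analogues to Ciulic\u a and Rugin\u a \cite{CR}.

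The work closest to ours is that of Berchio, Ganguly and Grillo \cite{BGG}. On the hyperbolic space $\hn$ they sum the critical Poincar\'e-Hardy potentials $V_\lambda$ of \cite{BGGP} over the poles and prove
\begin{equation}\label{multi}
\int|\nabla u|^2+(\mu-\lambda)\int u^2\geq\sum_{k=1}^M\int V_\lambda(\dd(x,y_k))\,u^2\qquad\forall u\in C_c^\infty
\end{equation}
with
\begin{equation}\label{old}
\mu=\frac{\pi^2}{d^2}+(M+1)K_N(\lambda,d),\qquad\text{where }K_N(\lambda,d)\geq V_\lambda(d).
\end{equation}
The notation is recalled in Section \ref{sec:main}. They extend this to curvature bounded above by a negative constant. They deduce that the Poincar\'e term absorbs the correction when the poles are far apart. We know of no later improvement of \eqref{old}, and of no study of its sharpness.

\medskip
Our first result is that \eqref{multi} holds with
\[
\mu=(M-1)V_\lambda(d)\qquad\text{if }N\geq6,
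\]
and with an additional term, at most $\pi^2/d^2$, if $N=3,4,5$. The coefficient of $M$ is optimal in the class of manifolds with sectional curvature at most $-1$.

Our second and principal result gives the best $\mu$ in $\hn$ up to a factor $1+o(1)$, whenever $M+d\to\infty$ with $d$ bounded away from zero. The relevant length turns out to be $d+\frac{\log M}{N-1}$. In particular, for fixed $d$ the true growth in $M$ is $M/\log M$ or $M/\log^2M$, according to the value of $\lambda$. We also obtain the asymptotically sharp separation conditions in both corollaries of \cite[Section 2]{BGG}. We do not treat the best constant as $d\to0$, and we do not know whether the additional term for $N\leq5$ is needed.

We use the IMS localization \cite{Morgan}, as \cite{BDE,BGG} do, but it does not give all of these results. The other tool is the classical fact that positive supersolutions can be added. In $\rn$, Jin, Tang, Ye and Shen \cite{JTYS} applied it to a sum of unipolar ground states. Here we combine that sum with a two-pole inequality for $V_\lambda$. At the optimal Poincar\'e constant we also use supersolutions centred along the geodesics between the poles.

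\medskip
Section \ref{sec:main} contains the statements in $\hn$, which are proved in Sections \ref{sec:explicit} and \ref{sec:asym}. Section \ref{sec:general} deals with general manifolds. Section \ref{sec:crit} gives a critical inequality that needs no separation of the poles.

\section{Main results in the hyperbolic setting}\label{sec:main}

Let $N\geq3$, $\lambda_1=(N-1)^2/4$ and $N-2\leq\lambda\leq\lambda_1$. Put $\gamma=\sqrt{(N-1)^2-4\lambda}\in[0,N-3]$ and
\begin{equation}\label{V}
V_\lambda(r)=\frac{H_N}{r^2}+\frac{C_N}{\sinh^2r}+D_N\,g(r),\qquad g(r)=\frac{r\coth r-1}{r^2}=\sum_{n\geq1}\frac{2}{r^2+n^2\pi^2},
\end{equation}
where
\[
H_N=\frac{(\gamma+1)^2}{4},\qquad C_N=\frac{(N-2)^2}{4}-H_N\geq0,\qquad D_N=\frac{\gamma(\gamma+1)}{2}.
\]
The function $V_\lambda$ is positive and decreasing, and $r^2V_\lambda(r)\to(N-2)^2/4$ as $r\to0$. As $r\to\infty$,
\begin{equation}\label{tail}
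V_\lambda(r)\sim\frac{D_N}{r}\quad\text{if }\lambda<\lambda_1,\qquad V_{\lambda_1}(r)\sim\frac1{4r^2}.
\end{equation}

\begin{prop}[{\cite[Theorem 2.1]{BGGP}}]\label{uni}
For $x_0\in\hn$ and $u\in C_c^\infty(\hn)$,
\[
\int_{\hn}|\nabla u|^2-\lambda\int_{\hn}u^2\geq\int_{\hn}V_\lambda(\dd(x,x_0))\,u^2.
\]
The weight is critical: the inequality fails if it is increased on a set of positive measure.
\end{prop}

A set is \emph{$2d$-separated} if its points are at mutual distances at least $2d$. For $Y=\{y_1,\dots,y_M\}$ we write $r_k=\dd(x,y_k)$, and we let $\mu_\lambda(Y)$ be the least $\mu$ for which \eqref{multi} holds. The best constant that depends only on $M$ and $d$ is
\[
\mu_\lambda(M,d)=\sup\{\mu_\lambda(Y):\ Y\subset\hn\text{ is $2d$-separated and has $M$ points}\}.
\]
It is nonincreasing in $d$. Theorem 2.2 of \cite{BGG} bounds it by \eqref{old}, with
\[
K_N(\lambda,d)=\frac{H_N}{d^2}+\frac{C_N}{\sinh^2(d/2)}+D_N\,g(d/2).
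\]

\begin{thm}\label{explicit}
Let $M\geq2$ and $d>0$, and let $\{y_1,\dots,y_M\}\subset\hn$ be $2d$-separated. Then, for all $u\in C_c^\infty(\hn)$,
\[
\int_{\hn}|\nabla u|^2+\Big((M-1)V_\lambda(d)+\frac{\varepsilon_N}{d^2}-\lambda\Big)\int_{\hn}u^2\geq\sum_{k=1}^M\int_{\hn}V_\lambda(r_k)\,u^2,
\]
where $\varepsilon_N=0$ for $N\geq6$, and $\varepsilon_N=\frac{(N-2)^2+7}{16}\pi^2\leq\pi^2$ for $N=3,4,5$.
\end{thm}

This constant is strictly smaller than \eqref{old} for every $N$, $\lambda$, $M$ and $d$.

To describe the best constant we need a problem on the half-line. For $0\leq a\leq b$ with $b>0$, set
\begin{gather*}
U_{a,b}(t)=\frac1{4(t+a)^2}+\frac{M-1}{4(t+b)^2},\\
\cE(a,b)=\sup\Big\{\int_0^\infty\big(U_{a,b}f^2-(f')^2\big)\,dt:\ f\in C_c^\infty(0,\infty),\ \int_0^\infty f^2\,dt=1\Big\},
\end{gather*}
and let
\[
\kappa_M=\max\{\cE(0,2),\cE(1,1)\}.
\]
By Lemma \ref{kappa} below, $0<\kappa_M\leq(M-1)/4$, and $\kappa_M\sim M/4$ as $M\to\infty$. Finally, define
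\begin{equation}\label{F}
F_\lambda(M,L)=\begin{cases}
\max\Big\{\dfrac{(M-1)D_N}{2L},\ \dfrac{MD_N}{L}-\dfrac{\gamma^2}{4}\Big\}&\text{if }\lambda<\lambda_1,\\[3mm]
\dfrac{\kappa_M}{L^2}&\text{if }\lambda=\lambda_1.
\end{cases}
\end{equation}

\begin{thm}\label{sharp}
Fix $N\geq3$, $\lambda\in[N-2,\lambda_1]$ and $d_0>0$, and put $L=d+\frac{\log M}{N-1}$. Then
\[
\frac{\mu_\lambda(M,d)}{F_\lambda(M,L)}\longrightarrow1\qquad\text{as }L\to\infty,
\]
with $M\geq2$ and $d\geq d_0$ otherwise arbitrary.
\end{thm}

The two entries of each maximum correspond to test functions centred at a pole and at the centre of the configuration. The following table compares the best constant with \eqref{old} in the two simplest regimes.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{l|c|c}
&\text{asymptotics of \eqref{old}}&\text{asymptotics of }\mu_\lambda(M,d)\\ \hline
M\text{ fixed},\ d\to\infty,\ \lambda<\lambda_1&\dfrac{2(M+1)D_N}{d}&\dfrac{(M-1)D_N}{2d}\\
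M\text{ fixed},\ d\to\infty,\ \lambda=\lambda_1&\dfrac{4\pi^2+M+1}{4d^2}&\dfrac{\kappa_M}{d^2}\\
d\text{ fixed},\ M\to\infty,\ \lambda<\lambda_1&MK_N(\lambda,d)&\dfrac{(N-1)D_NM}{\log M}\\
d\text{ fixed},\ M\to\infty,\ \lambda=\lambda_1&MK_N(\lambda_1,d)&\dfrac{(N-1)^2M}{4\log^2M}
\end{array}
\]

The endpoints $\lambda=N-2$ and $\lambda=\lambda_1$ give the following consequences.

\begin{cor}\label{corH}
Let $d^*(M)$ be the infimum of those $d$ for which
\[
\int_{\hn}|\nabla u|^2\geq\sum_{k=1}^M\int_{\hn}\Big(\frac{(N-2)^2}{4r_k^2}+\frac{(N-2)(N-3)}{2}\,g(r_k)\Big)u^2
\]
holds for all $u\in C_c^\infty(\hn)$ and all $2d$-separated sets of $M$ poles. As $M\to\infty$,
\[
d^*(M)\sim\begin{cases}
\frac12\sqrt M&\text{if }N=3,\\[1mm]
\frac{2(N-2)(N-3)}{(N-1)^2}\,M&\text{if }4\leq N\leq7,\\[1mm]
\frac{N-3}{4}\,M&\text{if }N\geq8.
\end{cases}
\]
\end{cor}

The sufficient separation in \cite[Corollary 2.3]{BGG} behaves like $(N-3)M$ for $N\geq4$. For $N=3$ it behaves like $\frac12\sqrt M$, so in that dimension it is asymptotically sharp.

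\begin{cor}\label{corP}
For $\lambda<\lambda_1$, let $d^*_\lambda(M)$ be the infimum of those $d$ for which
\[
\int_{\hn}|\nabla u|^2\geq\lambda\int_{\hn}u^2+\sum_{k=1}^M\int_{\hn}\Big(\frac1{4r_k^2}+\frac{(N-1)(N-3)}{4\sinh^2r_k}\Big)u^2
\]
holds for all $u\in C_c^\infty(\hn)$ and all $2d$-separated sets of $M$ poles. For fixed $M\geq2$,
\[
d^*_\lambda(M)\sim\sqrt{\frac{\kappa_M}{\lambda_1-\lambda}}\qquad\text{as }\lambda\uparrow\lambda_1.
\]
\end{cor}

\section{Proof of Theorem \ref{explicit}}\label{sec:explicit}

In this section $\cM$ is any $N$-dimensional Cartan-Hadamard manifold with sectional curvature at most $-1$, and $\mu_\lambda(Y)$ is defined on $\cM$ as it was on $\hn$. We abbreviate $V=V_\lambda$ and $Q(u)=\int|\nabla u|^2-\lambda\int u^2$.

\subsection{Technical lemmas}

The first lemma is the standard supersolution principle.

\begin{lem}\label{sum}
Let $Z\subset\cM$ be finite. Let $\psi_1,\dots,\psi_n\in C^2(\cM\setminus Z)$ be positive and satisfy $-\Delta\psi_i\geq W_i\psi_i$, where each $W_i$ is continuous on $\cM\setminus Z$ and bounded below. Then every compactly supported Lipschitz function $u$ satisfies
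\[
\int_{\cM}|\nabla u|^2\geq\int_{\cM}\frac{\sum_iW_i\psi_i}{\sum_i\psi_i}\,u^2.
\]
\end{lem}

\begin{proof}
Let $\Psi=\sum_i\psi_i$. If $u$ vanishes near $Z$, integration by parts gives
\begin{equation}\label{gsr}
\int|\nabla u|^2+\int\frac{\Delta\Psi}{\Psi}\,u^2=\int\Psi^2\,|\nabla(u/\Psi)|^2\geq0.
\end{equation}
For general $u$, cut off in shrinking balls around $Z$. The cut-off functions converge to $u$ in $H^1$ because $N\geq3$, and Fatou's lemma applies.
\end{proof}

The distance $r$ from a point satisfies $\Delta r\geq(N-1)\coth r$. Suppose that $v>0$ and $v'/v\leq\frac{N-1}{2}\coth r$. Then $\psi=(\sinh r)^{-(N-1)/2}v(r)$ is nonincreasing in $r$, and therefore
\begin{equation}\label{radial}
-\Delta\psi\geq\Big(\lambda_1+\frac{(N-1)(N-3)}{4\sinh^2r}-\frac{v''}{v}\Big)\psi,
\end{equation}
with equality in $\hn$. Following \cite{BGGP}, take
\[
v_\lambda(r)=r^{1/2}\Big(\frac{r}{\sinh r}\Big)^{\gamma/2},\qquad\phi(r)=(\sinh r)^{-(N-1)/2}v_\lambda(r).
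\]
Differentiation gives $v_\lambda'/v_\lambda\leq1/(2r)$ and
\begin{equation}\label{ode}
-\frac{v_\lambda''}{v_\lambda}=V-\frac{\gamma^2}{4}-\frac{(N-1)(N-3)}{4\sinh^2r}.
\end{equation}
Hence $-\Delta\phi\geq(\lambda+V)\phi$, with equality in $\hn$. By Lemma \ref{sum}, the inequality of Proposition \ref{uni} holds on $\cM$ for compactly supported Lipschitz functions. Its case $\lambda=\lambda_1$ gives the Poincar\'e inequality $Q(u)\geq\frac{\gamma^2}{4}\int u^2$.

\begin{lem}\label{A}
For all $r>0$ we have $V(r)-\gamma^2/4\leq A_N/r^2$, where $A_N=\frac{(N-2)^2+3}{4}$ for $N\leq5$ and $A_N=\frac{(N-2)^2}{2}$ for $N\geq6$.
\end{lem}

\begin{proof}
We have $r^2(V-\gamma^2/4)\leq(N-2)^2/4+E$, where $E=D_N(r\coth r-1)-\gamma^2r^2/4$. Note that
\[
D_Nr-\frac{\gamma^2r^2}{4}=H_N-\frac{(\gamma r-\gamma-1)^2}{4}\leq H_N.
\]
Since $r\coth r-1\leq r$, it follows that $E\leq H_N\leq(N-2)^2/4$.

Now let $N\leq5$, so that $\gamma\leq2$. For $r\leq3$, the bound $g\leq1/3$ gives $E\leq\gamma(2-\gamma)r^2/12\leq3/4$. For $r\geq3$, the bound $r\coth r-1\leq r-1/2$ gives $E\leq H_N-D_N/2=(\gamma+1)/4\leq3/4$.
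\end{proof}

\begin{lem}\label{ims}
Let $Y\subset\cM$ be $2d$-separated, let $\rho=\dd(\cdot,Y)$, and let $0<h\leq d$. Then, for all $u\in C_c^\infty(\cM)$,
\[
Q(u)\geq\int_{\cM}\big(V(\rho)-e_h(\rho)\big)u^2,\qquad e_h(r)=\begin{cases}\frac{\pi^2(1+A_N)}{4h^2}&\text{if }r<h,\\[1mm] V(r)-\frac{\gamma^2}{4}&\text{if }r\geq h.\end{cases}
\]
Moreover $e_h\leq\pi^2(1+A_N)/(4h^2)$ everywhere.
\end{lem}

\begin{proof}
Let $\theta=\frac\pi2\min\{\rho/h,1\}$. The IMS identity reads
\[
Q(u)=Q(u\cos\theta)+Q(u\sin\theta)-\int|\nabla\theta|^2u^2.
\]
The function $u\cos\theta$ vanishes outside the disjoint balls $B(y,h)$, $y\in Y$, and $\rho=\dd(\cdot,y)$ in $B(y,h)$. Apply the unipolar inequality in each ball, and the Poincar\'e inequality to $u\sin\theta$. This gives
\[
Q(u)\geq\int\Big(V(\rho)-\sin^2\theta\,\big(V(\rho)-\tfrac{\gamma^2}{4}\big)-|\nabla\theta|^2\Big)u^2.
\]
Where $\rho<h$, use Lemma \ref{A}, $\sin\theta\leq\pi\rho/(2h)$ and $|\nabla\theta|=\pi/(2h)$. Where $\rho\geq h$, we have $\sin\theta=1$ and $\nabla\theta=0$ a.e. The last assertion follows from Lemma \ref{A}.
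\end{proof}

For a set of $M$ poles, put $S=\sum_kV(r_k)-V(\rho)$. Every pole except a nearest one is at distance at least $\max\{d,2d-\rho\}$ from $x$, so $S\leq(M-1)V(\max\{d,2d-\rho\})$. Lemma \ref{ims} therefore yields two bounds:
\begin{align}
\mu_\lambda(Y)&\leq\sup S+\frac{\pi^2(1+A_N)}{4d^2},\label{up1}\\
\mu_\lambda(Y)&\leq\max\Big\{(M-1)V(2d-h)+\frac{\pi^2(1+A_N)}{4h^2},\ (M-1)V(d)+V(h)-\frac{\gamma^2}{4}\Big\}.\label{up2}
\end{align}

\subsection{An estimate for two singularities}

\begin{lem}\label{pair}
Let $N\geq6$, $r,r'>0$ and $r+r'\geq2d$. Then
\[
\phi(r')\big(V(r)-V(d)\big)+\phi(r)\big(V(r')-V(d)\big)\leq0.
\]
\end{lem}

\begin{proof}
We may assume $r\leq r'$. The case $r\geq d$ is trivial, so let $r<d$. We must show that
\begin{equation}\label{pair2}
V(r)-V(d)\leq\frac{\phi(r)}{\phi(r')}\big(V(d)-V(r')\big).
\end{equation}
The right-hand side increases with $r'\geq d$, so we may take $r'=2d-r$.

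By \eqref{V}, $V$ is a combination with nonnegative coefficients of functions $1/q$, where $q(r)$ is $r^2$, $\sinh^2r$ or $r^2+n^2\pi^2$. Each $q$ is increasing and convex, and $q/\sinh^2$ is nonincreasing. Hence
\[
\frac{1/q(r)-1/q(d)}{1/q(d)-1/q(r')}=\frac{q(r')}{q(r)}\cdot\frac{q(d)-q(r)}{q(r')-q(d)}\leq\frac{q(r')}{q(r)}\leq\frac{\sinh^2r'}{\sinh^2r}.
\]
Since $\phi(r)=(\sinh r)^{-(N-2)/2}(r/\sinh r)^{(1+\gamma)/2}$ and $N\geq6$, the function $\phi\sinh^2$ is decreasing. The last quotient is thus at most $\phi(r)/\phi(r')$. So \eqref{pair2} holds for each $1/q$, and hence for $V$.
\end{proof}

\subsection{Proof of Theorem \ref{explicit}}
For $N\leq5$, use \eqref{up1} and $S\leq(M-1)V(d)$.

For $N\geq6$, let $\Psi=\sum_k\phi(r_k)$ and
\begin{equation}\label{W}
W_\lambda=\frac1\Psi\sum_{k=1}^MV(r_k)\,\phi(r_k).
\end{equation}
Lemma \ref{sum} gives $Q(u)\geq\int W_\lambda u^2$. On the other hand,
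\[
\Psi\Big(\sum_kV(r_k)-W_\lambda-(M-1)V(d)\Big)=\sum_j\sum_{k\neq j}\phi(r_j)\big(V(r_k)-V(d)\big).
\]
Group the terms $(j,k)$ and $(k,j)$. Since $r_j+r_k\geq2d$, each group is nonpositive by Lemma \ref{pair}. Thus $W_\lambda\geq\sum_kV(r_k)-(M-1)V(d)$. \qed

\section{Proof of Theorem \ref{sharp}}\label{sec:asym}

Unless stated otherwise, $C$ denotes a positive constant depending only on $N$, $\lambda$ and $d_0$.

\subsection{Technical lemmas}

\begin{lem}\label{pack}
\textup{(i)} There is $C_0=C_0(N)\geq0$ such that, for all $M\geq2$ and $d>0$, a sphere in $\hn$ of radius $R=L+C_0$ contains a $2d$-separated set of $M$ points.

\textup{(ii)} If $R\geq d\geq d_0$, a ball of radius $R$ in $\hn$ contains at most $Ce^{(N-1)(R-d)}$ points of any $2d$-separated set.
\end{lem}

\begin{proof}
Consider two points at distances $r,r'$ from the centre, seen from it under an angle $\vartheta$. Their distance $\ell$ satisfies
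\[
\sinh^2\frac\ell2=\sinh^2\frac{r-r'}{2}+\sinh r\,\sinh r'\,\sin^2\frac\vartheta2.
\]
For suitable $C_0$ there are $M$ directions whose mutual angles satisfy $\sin(\vartheta/2)\geq e^{-C_0}M^{-1/(N-1)}$. Since $\sinh R\geq e^{R-d}\sinh d$, this proves (i).

For (ii), at most one point has $r<d$. Take two points in the shell $d+jd_0\leq r<d+(j+1)d_0$, where $j\geq0$. Then $\sinh^2\frac{r-r'}{2}\leq\frac14\sinh^2d$, and so
\[
\sin^2\frac\vartheta2\geq\frac{3\sinh^2d}{4\sinh^2(d+(j+1)d_0)}\geq C^{-1}e^{-2jd_0}.
\]
The shell therefore contains at most $Ce^{(N-1)jd_0}$ points. Sum over $j\leq(R-d)/d_0$.
\end{proof}

\begin{lem}\label{kappa}
We have $0<\kappa_M\leq(M-1)/4$, and $\kappa_M\sim M/4$ as $M\to\infty$. If $0\leq a\leq b$ and $a+b=2\beta>0$, then $\cE(a,b)\leq\kappa_M/\beta^2$.
\end{lem}

\begin{proof}
The one-dimensional Hardy inequality gives $\cE(a,b)\leq(M-1)/(4b^2)$, hence the upper bound. For large $t$ we have $U_{1,1}\geq1/(3t^2)$. The Hardy constant $1/4$ is optimal on every half-line $(T,\infty)$, so $\cE(1,1)>0$. A fixed test function supported in $(0,\eta)$ gives $\cE(1,1)\geq M/(4(1+\eta)^2)-C_\eta$ for each $\eta>0$, which proves the asymptotics.

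The map $a\mapsto\cE(a,2-a)$ is a supremum of convex functions on $[0,1]$, so it is bounded by its values at the endpoints. Finally, $\cE(\beta a,\beta b)=\beta^{-2}\cE(a,b)$ by scaling.
\end{proof}

\begin{lem}\label{profile}
Let $0\leq a\leq b$, $b>0$, $\omega>0$ and $\omega^2>\cE(a,b)$. For every sufficiently small $\eta>0$, the equation
\[
-f''+\omega^2f=\big(U_{a,b}+\eta t^{-3/2}\big)f\qquad\text{on }(0,\infty)
\]
has a positive solution such that, with $C$ depending on the data,
\begin{enumerate}
\item[(a)] $f'/f\leq\omega\coth(\omega t)$;
\item[(b)] $C^{-1}\min\{t,1\}e^{-\omega t}\leq f(t)\leq e^{-\omega t}$;
\item[(c)] $f(t)\geq C^{-1}\sqrt t$ on $(0,1]$, if $a=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $w\in C_c^\infty(0,\infty)$, let $B(w)=\int\big((w')^2+(\omega^2-U_{a,b})w^2\big)$. Then $B(w)\geq C^{-1}\int w^2$. The positive function $f_0=\sqrt t\,e^{-\sqrt t}$ satisfies
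\[
-\frac{f_0''}{f_0}=\frac1{4t^2}+\frac1{4t^{3/2}}-\frac1{4t}\geq\frac1{4t^2}+\frac1{8t^{3/2}}-1.
\]
Using the one-dimensional form of \eqref{gsr}, and $U_{a,b}\leq1/(4t^2)+C$, we get
\[
\frac18\int t^{-3/2}w^2\leq\int\Big((w')^2-\frac{w^2}{4t^2}+w^2\Big)\leq C\,B(w).
\]
Hence, for small $\eta$,
\begin{equation}\label{coercive}
B(w)-\eta\int t^{-3/2}w^2\geq C^{-1}\int w^2.
\end{equation}

The potential $U_{a,b}+\eta t^{-3/2}$ is integrable at infinity. So the equation has a solution with $f\sim e^{-\omega t}$ and $f'\sim-\omega e^{-\omega t}$ as $t\to\infty$. If $f(t_0)=0$ for some $t_0>0$, then $w=f\mathbf 1_{(t_0,\infty)}\in H^1_0(t_0,\infty)$ makes the left-hand side of \eqref{coercive} vanish, which is impossible. Thus $f>0$ and $f''\leq\omega^2f$.

The function $(f'+\omega f)e^{-\omega t}$ is nonincreasing and tends to $0$, so it is nonnegative. Hence $fe^{\omega t}$ increases to $1$. This proves the upper bound in (b), and the lower bound for $t\geq1$.

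Next let $y=\sinh(\omega t)$ or, if $a=0$, let $y=\sqrt t\,I_0(\omega t)$, where $I_0$ is the modified Bessel function. The latter solves $-y''+\omega^2y=y/(4t^2)$. In both cases the Wronskian $f'y-fy'$ is nonincreasing and $\int_0^1y^{-2}=\infty$. If the Wronskian were positive somewhere, integrating $(f/y)'=(f'y-fy')/y^2$ towards $0$ would make $f$ negative. So $f/y$ is nonincreasing. The first choice of $y$ gives (a) and the rest of (b), and the second gives (c).
\end{proof}

\subsection{Lower bounds}
Let $Y$ be the configuration of Lemma \ref{pack}(i), on the sphere with centre $o$ and radius $R=L+C_0$. For $z\in\hn$, test \eqref{multi} with $u=(\sinh r)^{-(N-1)/2}v(r)$, where $r=\dd(\cdot,z)$. Since $r_k\leq r+\dd(z,y_k)$, we obtain
\begin{multline}\label{test}
\mu_\lambda(M,d)\int_0^\infty v^2\,dr\\
\geq\int_0^\infty\Big[\Big(\sum_kV(r+\dd(z,y_k))-\frac{\gamma^2}{4}-\frac{(N-1)(N-3)}{4\sinh^2r}\Big)v^2-(v')^2\Big]dr.
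\end{multline}
By approximation this holds for every Lipschitz $v$ with compact support in $(0,\infty)$. We make three choices.

First take $z=o$ and $v(r)=f(r/h)$, with a fixed nonzero $f\in C_c^\infty(1,2)$. This gives
\begin{equation}\label{low1}
\mu_\lambda(M,d)\geq MV(R+2h)-\frac{\gamma^2}{4}-\frac{C}{h^2}\qquad\text{for all }h>0.
\end{equation}

Next let $\lambda<\lambda_1$, so that $\gamma>0$, and let $L$ be large. Take $z=y_1$ and $v=v_\lambda\chi$. Here $\chi$ is continuous, equals $1$ on $[e^{-L^2},\sqrt L-1]$, and vanishes outside $[e^{-2L^2},\sqrt L]$. It is affine in $\log r$ on the left transition interval and affine in $r$ on the right one. We have $v_\lambda^2\leq r$, and $v_\lambda$ decays exponentially. Hence $\int v_\lambda^2(\chi')^2\leq CL^{-2}$ and $\int v^2\geq C^{-1}$. By \eqref{ode}, the term $k=1$ and the negative terms in \eqref{test} add up to $-\int v_\lambda^2(\chi')^2$. Since $\dd(y_1,y_k)\leq2R$, we conclude that, as $L\to\infty$,
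\begin{equation}\label{low2}
\mu_\lambda(M,d)\geq(M-1)V(2R+\sqrt L)-CL^{-2}=(1+o(1))\frac{(M-1)D_N}{2L}.
\end{equation}

Finally let $\lambda=\lambda_1$, fix $M$, and let $d\to\infty$. Take $v(r)=f(r/R)$ with any $f\in C_c^\infty(0,\infty)$. The term containing $\sinh^{-2}r$ is exponentially small on the support of $v$, and $V(r)\geq1/(4r^2)$. After scaling, the choices $z=y_1$ and $z=o$ produce the potentials $U_{0,2}$ and $U_{1,1}$. As $R\sim d$, this yields
\begin{equation}\label{low3}
\liminf_{d\to\infty}d^2\mu_{\lambda_1}(M,d)\geq\kappa_M.
\end{equation}

\subsection{The upper bound at the optimal Poincar\'e constant}
When $\lambda=\lambda_1$ and $M$ is fixed, the localization error in Lemma \ref{ims} has the same order as the quantity we want to compute. We therefore argue differently.

\begin{prop}\label{endpoint}
Let $M\geq2$ and $\kappa>\kappa_M$. There is $d_1=d_1(N,M,\kappa)$ with the following property. If $d\geq d_1$ and $Y$ is a $2d$-separated set of $M$ points in a Cartan-Hadamard manifold with sectional curvature at most $-1$, then $\mu_{\lambda_1}(Y)\leq\kappa/d^2$.
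\end{prop}

\begin{proof}
In this proof, constants and the meaning of ``$d$ large'' depend only on $N$, $M$ and $\kappa$. Choose $\alpha=1/n$, with $n\geq2$ an integer, and $\omega>0$ such that
\[
\frac{\kappa_M}{(1-\alpha)^2}<\omega^2<\kappa.
\]
Put $\nu=\kappa-\omega^2$ and $\tau=\sqrt d$. We assume that $d\geq\omega$, $\tau\geq\log4$ and $\alpha d>3\tau$.

\smallskip
\emph{Step 1: the supersolutions.} For $j\neq l$ and $s\in\{0,\alpha,2\alpha,\dots,1\}$, let $z(j,l,s)$ be the point of the geodesic segment $[y_j,y_l]$ at distance $sd$ from $y_j$. We call these $M(M-1)(n+1)$ labelled points \emph{centres}. To $z=z(j,l,s)$ we attach
\[
a=\max\{s-\alpha,0\},\qquad b=2-2\alpha-a.
\]
Then $a\leq1-\alpha\leq b$, and $\cE(a,b)<\omega^2$ by Lemma \ref{kappa}. Let $f_s$ be given by Lemma \ref{profile}, with the same $\eta$ for all $s$. Set $r_z=\dd(\cdot,z)$ and
\[
\psi_z=(\sinh r_z)^{-(N-1)/2}f_s(r_z/d).
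\]
By Lemma \ref{profile}(a), the logarithmic derivative of $r\mapsto f_s(r/d)$ is at most $\frac\omega d\coth\frac{\omega r}{d}\leq\coth r$. So \eqref{radial} applies and gives
\begin{gather*}
-\Delta\psi_z\geq\Big(\lambda_1-\frac{\omega^2}{d^2}+P_z+\eta d^{-1/2}r_z^{-3/2}\Big)\psi_z,\\
P_z=\frac1{4(r_z+ad)^2}+\frac{M-1}{4(r_z+bd)^2}+\frac{(N-1)(N-3)}{4\sinh^2r_z}.
\end{gather*}
Let $P=\sum_kV_{\lambda_1}(r_k)$. By Lemma \ref{sum}, it suffices to prove that
\begin{equation}\label{goal}
\sum_z\Big(P_z-P+\nu d^{-2}+\eta d^{-1/2}r_z^{-3/2}\Big)\psi_z\geq0
\end{equation}
at every point $x$ that is not a centre. Fix such an $x$ and let $r_*=\min_zr_z$. Call $z$ \emph{near} if $r_z\leq r_*+\tau$, and \emph{far} otherwise.

\smallskip
\emph{Step 2: near centres.} We need a standard form of the thinness of triangles: if $p\in[p_0,p_1]$, then
\begin{equation}\label{thin}
\dd(x,p)\leq\max_{i=0,1}\big\{\dd(x,p_i)-\dd(p,p_i)\big\}+\log4.
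\end{equation}
To see this, parametrize the segment by arclength $\sigma\in[0,\ell]$, and let $\Phi(\sigma)$ be the hyperbolic cosine of the distance to $x$. The Hessian comparison theorem gives $\Phi''\geq\Phi$. Hence
\[
\Phi(\sigma)\leq\frac{\sinh(\ell-\sigma)}{\sinh\ell}\Phi(0)+\frac{\sinh\sigma}{\sinh\ell}\Phi(\ell)\leq e^{-\sigma}\Phi(0)+e^{-(\ell-\sigma)}\Phi(\ell),
\]
and \eqref{thin} follows from $\frac12e^r\leq\cosh r\leq e^r$.

If $p$ is a centre, then $\dd(x,p)\geq r_*$. Since $\tau+\log4<\alpha d$, \eqref{thin} then gives the implication
\begin{equation}\label{impl}
\dd(x,p_0)-\dd(p,p_0)\leq r_*+\tau-\alpha d\quad\Longrightarrow\quad\dd(x,p_1)\geq r_*+\dd(p,p_1)-\tau.
\end{equation}

Let $z=z(j,l,s)$ be near. We claim that
\begin{equation}\label{dist}
r_j\geq r_z+ad-2\tau,\qquad r_k\geq r_z+bd-2\tau\quad\text{for all }k\neq j.
\end{equation}
The first bound is trivial if $s=0$. If $s\geq\alpha$, it follows from \eqref{impl} with $p_0=z$, $p_1=y_j$ and $p=z(j,l,s-\alpha)$.

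For the second bound take $p_0=y_j$ and $p_1=y_k$. Let $p=z(j,k,s+\alpha)$ if $s<1$, and $p=z(k,j,1-\alpha)$ if $s=1$. In both cases
\[
\dd(p,p_0)\geq(s+\alpha)d,\qquad\dd(p,p_1)\geq(2-s-\alpha)d\geq bd.
\]
Since $r_j\leq r_z+sd\leq r_*+\tau+sd$, \eqref{impl} applies. This proves \eqref{dist}.

In particular $r_k\geq\alpha d/3$ for $k\neq j$. If $s\geq\alpha$, then also $r_j\geq\alpha d/3$, because $r_j+r_z\geq\alpha d$ and $r_j\geq r_*\geq r_z-\tau$. Now
\[
V_{\lambda_1}(r)\leq\frac1{4(r+2\tau)^2}+\frac{C\tau}{d^3}\qquad\text{for }r\geq\alpha d/3.
\]
If $s=0$, then $V_{\lambda_1}(r_j)$ equals the sum of the first and third terms of $P_z$. In all cases, \eqref{dist} gives $P\leq P_z+Cd^{-5/2}$. For $d$ large, each near centre therefore contributes to \eqref{goal} at least
\begin{equation}\label{gain}
\Big(\frac{\nu}{2d^2}+\eta d^{-1/2}r_z^{-3/2}\Big)\psi_z>0.
\end{equation}

\emph{Step 3: far centres.} A far centre $z$ contributes at least $-P\psi_z$. We have $P\leq C\rho^{-2}$, where $\rho=\dd(x,Y)$. Let $z_*$ be a centre at distance $r_*$ from $x$. Since $(N-1)/2\geq1$, Lemma \ref{profile}(b) gives
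\[
\frac{\psi_z}{\psi_{z_*}}\leq C\,\frac{\sinh r_*}{\sinh(r_*+\tau)}\max\Big\{\frac d{r_*},1\Big\}\leq Ce^{-\tau}\min\{r_*,1\}\max\Big\{\frac d{r_*},1\Big\}\leq Cde^{-\tau}.
\]
If $\rho\geq1$, the far centres together thus contribute at least $-Cde^{-\sqrt d}\psi_{z_*}$.

Suppose instead that $\rho<1$. Centres with $s\geq\alpha$ are at distance at least $\alpha d>2$ from $Y$. Hence $z_*$ is a pole and $r_*=\rho$. Lemma \ref{profile}(c) improves the last estimate to $\psi_z/\psi_{z_*}\leq Ce^{-\tau}\sqrt{d\,r_*}$. The far centres now contribute at least $-C\sqrt d\,e^{-\sqrt d}\,r_*^{-3/2}\psi_{z_*}$.

In both cases, for $d$ large, the loss is smaller than the gain \eqref{gain} from $z_*$. This proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
We first show that
\begin{equation}\label{up3}
\mu_\lambda(M,d)\leq(1+o(1))MV(L)\qquad\text{as }M\to\infty,\text{ uniformly in }d\geq d_0.
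\end{equation}
By \eqref{tail} and $L/d\leq C\log M$, we have $V(d)+d^{-2}\leq C(\log M)^2V(L)$. Fix $\eta\in(0,1)$. By Lemma \ref{pack}(ii), at most $CM^{1-\eta}$ poles lie within distance $d+(1-\eta)\frac{\log M}{N-1}$ of a given point. This distance is at least $(1-\eta)L$. Hence
\[
S\leq CM^{1-\eta}V(d)+MV((1-\eta)L)\leq\big((1-\eta)^{-2}+o(1)\big)MV(L).
\]
Insert this in \eqref{up1} and let $\eta\to0$ to obtain \eqref{up3}.

Now take any sequence $(M,d)$ with $d\geq d_0$ and $L\to\infty$. It is enough to find a subsequence along which $\mu_\lambda(M,d)\sim F_\lambda(M,L)$.

\smallskip
\emph{The case $\lambda=\lambda_1$.} We may assume that $M$ is constant or tends to infinity. If $M$ is constant, then $L\sim d$, and we conclude by \eqref{low3} and Proposition \ref{endpoint}. If $M\to\infty$, then $F_{\lambda_1}(M,L)\sim M/(4L^2)$ by Lemma \ref{kappa}. The upper bound is \eqref{up3}. The lower bound follows from \eqref{low1} with $h=\eta L$, on letting $\eta\to0$ after the limit.

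\smallskip
\emph{The case $\lambda<\lambda_1$.} We may assume that $M/L\to m\in[0,\infty]$. If $m=\infty$, then $F_\lambda(M,L)\sim MD_N/L$, and we use \eqref{up3} and \eqref{low1} with $h=\sqrt L$.

If $m<\infty$, then $L\sim d$. Apply \eqref{up2} with $h=d^{2/3}$. The first entry of the maximum is asymptotic to $(M-1)D_N/(2L)$, and the second tends to $mD_N-\gamma^2/4$.
\begin{itemize}
\item If $m=0$, the second entries in \eqref{up2} and \eqref{F} are eventually negative, and \eqref{low2} is the matching lower bound.
\item If $m>0$, both the upper bound and $F_\lambda(M,L)$ tend to $\max\{mD_N/2,\ mD_N-\gamma^2/4\}>0$. So does the larger of the lower bounds \eqref{low2} and \eqref{low1}, the latter with $h=\sqrt L$.
\end{itemize}
This completes the proof. \qed

\begin{proof}[Proof of Corollaries \ref{corH} and \ref{corP}]
The condition in Corollary \ref{corH} is $\mu_{N-2}(M,d)\leq N-2$. Let $N\geq4$, so that $\gamma=N-3>0$. For fixed $t>0$, Theorem \ref{sharp} gives
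\[
\lim_{M\to\infty}\mu_{N-2}(M,tM)=\max\Big\{\frac{D_N}{2t},\ \frac{D_N}{t}-\frac{(N-3)^2}{4}\Big\}.
\]
The limit is strictly decreasing in $t$. It equals $N-2$ at
\[
t=\max\Big\{\frac{N-3}{4},\ \frac{2(N-2)(N-3)}{(N-1)^2}\Big\},
\]
and the first entry is the larger one exactly when $N\geq8$. For $N=3$ we have $N-2=\lambda_1=1$ and $\mu_1(M,t\sqrt M)\to1/(4t^2)$. Monotonicity in $d$ concludes the proof.

The condition in Corollary \ref{corP} is $\mu_{\lambda_1}(M,d)\leq\lambda_1-\lambda$. The claim follows in the same way from $\mu_{\lambda_1}(M,d)\sim\kappa_M/d^2$.
\end{proof}

\section{General manifolds}\label{sec:general}

Fix $c>0$ and put $V_{\lambda,c}(r)=cV_\lambda(\sqrt c\,r)$, which is the potential of \cite[Section 4]{BGG}. Let $\mu_{\lambda,c}(M,d)$ be the least $\mu$ such that
\[
\int_{\cM}|\nabla u|^2+(\mu-\lambda c)\int_{\cM}u^2\geq\sum_{k=1}^M\int_{\cM}V_{\lambda,c}(r_k)\,u^2\qquad\forall u\in C_c^\infty(\cM)
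\]
for every $N$-dimensional Cartan-Hadamard manifold $\cM$ with sectional curvature at most $-c$, and every $2d$-separated set of $M$ poles in $\cM$. The next result improves \cite[Theorem 4.2]{BGG}.

\begin{thm}\label{general}
Let $N\geq3$ and $N-2\leq\lambda\leq\lambda_1$.
\begin{enumerate}
\item[(i)] For all $M\geq2$ and $d>0$, $\mu_{\lambda,c}(M,d)\leq(M-1)V_{\lambda,c}(d)+\varepsilon_N/d^2$.
\item[(ii)] For every fixed $d>0$, $\mu_{\lambda,c}(M,d)\sim MV_{\lambda,c}(d)$ as $M\to\infty$.
\item[(iii)] As $d\to\infty$, $\mu_{\lambda,c}(M,d)\sim cF_\lambda(M,\sqrt c\,d)$, uniformly in $M\geq2$.
\end{enumerate}
\end{thm}

Thus the coefficient of $M$ in (i) cannot be lowered for any $d$. The logarithmic gain in Theorem \ref{sharp} does not follow from an upper curvature bound alone.

The proof of Lemma \ref{pair} also works for $c=0$, with $\phi=r^{-(N-2)/2}$ and $q=r^2$. For $N\geq6$ it shows that the coefficient of $\int u^2$ in \eqref{bde} can be replaced by $(M-1)(N-2)^2/(4d^2)$, in $\rn$ and on every Cartan-Hadamard manifold.

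\subsection{Proof of Theorem \ref{general}}
By scaling the metric we may take $c=1$. Part (i) was proved in Section \ref{sec:explicit}, and it gives the upper bound in (ii).

For the upper bound in (iii), repeat the case distinction in the proof of Theorem \ref{sharp} with $d$ in place of $L$. Part (i) takes the place of \eqref{up3}, while \eqref{up2} and Proposition \ref{endpoint} were proved for general $\cM$.

For the lower bounds, consider the space form of curvature $-\beta^2$ with $\beta=M^{1/4}$. By Lemma \ref{pack}(i) and scaling, it contains $M$ points that are $2d$-separated and lie on a sphere of radius $d+\beta^{-1}(\frac{\log M}{N-1}+C_0)$. A rescaled bump function, supported in the concentric ball of radius $1/\beta$, has Rayleigh quotient $C\beta^2$. Therefore
\begin{equation}\label{low4}
\mu_{\lambda,1}(M,d)\geq MV_\lambda\big(d+CM^{-1/4}\log M\big)-C\sqrt M.
\end{equation}
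This completes (ii).

For (iii), take a sequence with $d\to\infty$. After passing to a subsequence, either $(\log M)/d\to0$ or $(\log M)/d$ is bounded below by a positive constant. In the first case $L\sim d$, so $F_\lambda(M,L)\sim F_\lambda(M,d)$, and Theorem \ref{sharp} gives the lower bound. In the second case $\sqrt M=o(MV_\lambda(d))$ and $F_\lambda(M,d)\sim MV_\lambda(d)$, so \eqref{low4} gives it. \qed

\section{Remarks on criticality}\label{sec:crit}

The weight $W_\lambda$ of \eqref{W} needs neither a correction nor a separation condition, even for $\lambda=\lambda_1$. It is the hyperbolic counterpart of a Euclidean weight from \cite[Section 3]{JTYS}. Unlike the critical weight of \cite[Section 5]{BGG}, it has the full mass of \eqref{hardy} at each pole.

\begin{prop}
Let $N\geq3$ and $N-2\leq\lambda\leq\lambda_1$, and let $y_1,\dots,y_M\in\hn$ be distinct. Then $W_\lambda>0$, $r_k^2W_\lambda\to(N-2)^2/4$ as $x\to y_k$ for each $k$, and
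\[
\int_{\hn}|\nabla u|^2-\lambda\int_{\hn}u^2\geq\int_{\hn}W_\lambda\,u^2\qquad\forall u\in C_c^\infty(\hn).
\]
The weight $W_\lambda$ is critical.
\end{prop}

\begin{proof}
The inequality follows from Lemma \ref{sum}. The limit follows from $\phi(r)\to\infty$ as $r\to0$.

For criticality, note that $\Psi=\sum_k\phi(r_k)$ solves $-\Delta\Psi=(\lambda+W_\lambda)\Psi$ away from the poles. We have $\Psi^2\leq Cr_k^{2-N}$ near $y_k$, and $\Psi^2\sinh^{N-1}r_1\leq Cr_1$ for large $r_1$, with $C$ depending on the poles. Put $\rho=\min_kr_k$. For large $n$, let $\chi_n$ be the continuous function that equals $1$ on $\{\rho\geq1/n,\ r_1\leq n\}$, vanishes where $\rho\leq n^{-2}$ or $r_1\geq n^2$, and is affine in $\log\rho$ or in $\log r_1$ in between. Then $\int\Psi^2|\nabla\chi_n|^2\leq C/\log n$.

Suppose that the inequality holds with a weight $W\geq W_\lambda$. By approximation we may take $u=\Psi\chi_n$, and \eqref{gsr} gives $\int(W-W_\lambda)\Psi^2\chi_n^2\leq C/\log n$. Fatou's lemma yields $W=W_\lambda$ a.e.
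\end{proof}

By contrast, the nearest-pole weight $\max_kV_\lambda(r_k)$ of Lemma \ref{ims} always needs a correction in $\hn$ when $M\geq2$. It dominates the critical weight $V_\lambda(r_1)$ and exceeds it on an open set. For the same reason, the Euclidean inequality with weight $\frac{(N-2)^2}{4}\max_k|x-y_k|^{-2}$ and no correction, stated as Theorem 2.1 in the arXiv version of \cite{JTYS}, cannot hold for $M\geq2$. We have not used it.

\end{document}
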